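\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lang}{\mathcal{L}}

\begin{document}

\title{Approximation schemes for bin packing over sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider offline bin packing problems in which a bin receives its items in the order of the input, and its feasibility depends on this order. An asymptotic polynomial time approximation scheme (APTAS) is known for one such problem, ordered open end bin packing. We design an APTAS for every order constraint on a finite set of item labels that is preserved when items are deleted from a bin. The size of an item may also depend on its role in the bin. A special case is bin packing with threshold conflict graphs. For all constraints given by a finite automaton that are preserved when a bin is cut in two, we design a scheme with quasi-polynomial running time. We also prove two limits, assuming P $\ne$ NP. There is no fully polynomial scheme even if the only constraint is that certain items must be last in their bins. The largest in bottom problem, where the constraint compares item sizes, has no asymptotic approximation ratio below $\frac32$.
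\end{abstract}

\section{Introduction}

We study offline bin packing over sequences. The input is a sequence of items, every bin receives a subsequence, and the goal is to use as few bins as possible. In ordered open end bin packing \cite{YL}, the items of a bin other than the last one must have total size below $1$. In black and white bin packing \cite{BW,Colored}, the colors of the items in a bin must alternate. In bin packing with largest in bottom (LIB) constraints \cite{LIB,DTY}, the sizes in a bin cannot increase.

We denote the optimal cost by $\opt$ and the encoding length of the input by $N$. An APTAS provides, for every $\eps>0$, a polynomial time algorithm of cost at most $(1+\eps)\opt+f(\eps)$. It is fully polynomial (an AFPTAS) if the running time is polynomial in $N$ and $1/\eps$, and $f$ is polynomial in $1/\eps$. Classic bin packing has such schemes \cite{FL,KK}, and so do open end and black and white bin packing when the items may be reordered \cite{EL,BW}. These schemes use linear grouping, which exchanges items of similar sizes regardless of their positions.

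Balogh, Epstein and Levin \cite{BEL} designed an APTAS for ordered open end bin packing, and remarked that they knew of no earlier scheme for a packing problem over sequences. Their scheme uses the fact that the last item of a bin can be replaced by any later item, whatever its size. On the other hand, packing a sequence with two open bins has no APTAS unless P $=$ NP \cite{CSW}. This raises the question of which order constraints allow approximation schemes. We study it in the following model.

An \emph{instance with $k$ states} consists of a set $Q$ of $k$ states and a sequence of items $1,\ldots,n$. Item $i$ has a nonempty set of \emph{modes} $(p,q)\in Q\times Q$, and a rational size $s_i(p,q)\in[0,1]$ in each of them. A \emph{chain} is a nonempty subsequence, with a mode for each of its items, such that every mode starts at the state where the previous one ends. The \emph{type} of a chain is the pair of its first and last states, and its \emph{load} is its total size. A \emph{bin} is a chain of load at most $1$. Any type is allowed, so a bin can be cut anywhere into two bins. Some property of this kind is needed: if every bin must have exactly three items, then even finding a feasible packing is NP-hard.

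In a \emph{hereditary} instance, $Q$ has a partial order $\preceq$, every mode $(p,q)$ satisfies $p\preceq q$, and consecutive modes $(p,q),(p',q')$ of a bin are only required to satisfy $q\preceq p'$. Deleting items from a bin then keeps it feasible. This is a special case of the general model, obtained by giving item $i$ the size $\min\{s_i(p',q):p\preceq p'\}$ in mode $(p,q)$, whenever this set is nonempty.

\paragraph{Our results.}
Our main result is an APTAS for hereditary instances with any fixed number of states (Theorem~\ref{thm:her}). It applies to \emph{every} constraint on the sequence of labels in a bin that is closed under deletions, for a finite set of labels. It also applies to open end bin packing where the last item has an arbitrary reduced size rather than size zero.

Another consequence is an APTAS for bin packing with conflicts on threshold graphs. These are the graphs of the usual benchmark for that problem \cite{GLS,BN}. The best previous ratio that we know of is $1+2/e$, which holds for all split graphs, and split graphs have no APTAS unless P $=$ NP \cite{DS}.

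For instances that are not hereditary, we give a polynomial time scheme when the number of items per bin is bounded (Theorem~\ref{thm:bounded}). With no restriction, we obtain cost $(1+\eps)\opt+2k$ in time $N^{\poly(k,1/\eps,\log n)}$ (Theorem~\ref{thm:general}). Finally, unless P $=$ NP, there is no AFPTAS already for hereditary instances with two states (Theorem~\ref{thm:noafptas}), and no APTAS for LIB constraints (Theorem~\ref{thm:lib}). We do not know whether the general scheme can be made polynomial, and we do not improve the online bounds of \cite{BEL}.

The main difficulty is visible in the proof of Theorem~\ref{thm:noafptas}. If sizes drift along the sequence, then items fit well only with their neighbors, and the input behaves like a union of many small instances. Almost all of these have to be solved exactly. We therefore use a linear program whose configurations are complete solutions for short windows of the input. Only the connections between distant items are rounded, and we bound the loss by Hall's theorem.

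Several ingredients are standard. The choice of a length scale follows the shifting technique \cite{HM}, and labeling items by the load below them follows arc flow formulations \cite{VC,LIM}. We round an assignment LP as in \cite{LST}. Grouping at every level of a dynamic program is used for vehicle routing in \cite{DM,JS}.

Throughout the paper, $\eps\le\frac14$ and $1/\eps$ is an integer. The \emph{piece} of a bin in an interval of the sequence is the chain of its items in this interval, if there are any.

\section{An approximation scheme for bins with a bounded number of items}\label{sec:bounded}

In this section $k$ and $M$ are constants, and the instance need not be hereditary. Let $\opt_M$ be the minimum cost of a packing with at most $M$ items per bin. Let $\eta=\eps/k$ and $H=3k/\eta^3$. If $n\le H^{1/\eps}$, we find an optimal packing by enumeration, so we assume that $n>H^{1/\eps}$.

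\subsection{The guessing step}

Let $P_j$ be the partition of the sequence into intervals of $H^j$ consecutive items, where the last interval may be shorter. We guess $j\in\{0,\ldots,1/\eps-1\}$ by trying all values, and let $L=H^j$. The intervals of $P_j$ are called \emph{windows}, and those of $P_{j+1}$ are called \emph{blocks}. There are at most $2n/(HL)$ blocks.

A \emph{link} is a pair of consecutive items of a bin. A packing is \emph{separated} if the two items of every link lie in the same window or in different blocks.

\begin{lemma}\label{lem:sep}
For some $j$, there is a separated packing with at most $M$ items per bin and cost at most $\opt_M+\eps n$.
\end{lemma}
\begin{proof}
A packing of cost $\opt_M$ has fewer than $n$ links. Since the partitions are nested, a link violates the condition for at most one value of $j$. Choose a value with at most $\eps n$ violations, and cut the bins at these links.
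\end{proof}

\subsection{The configuration LP}

Let $\Lambda$ be the set of numbers in $[0,1]$ that are sums of at most $M$ input sizes, including $0$. Its elements are called \emph{levels}, and their number is polynomial.

A \emph{configuration} of a window is a partition of its items into chains, called \emph{fragments}. Every fragment is declared \emph{opening} or \emph{continuing}, and is given a level $\ell$, where $\ell=0$ for opening fragments. A fragment of level $\ell$, type $(p,q)$ and load $v$ must satisfy $\ell+v\in\Lambda$. It creates a \emph{supply} $(q,\ell+v)$. If it is continuing, it also creates a \emph{demand} $(p,\ell)$. A window has at most $L$ items, so it has polynomially many configurations.

We use a variable $x_C\ge0$ for every configuration $C$ of every window. Let $o(C)$ be the number of opening fragments of $C$. Let $d_b(q,\ell)$ and $a_b(q,\ell)$ be the numbers of demands and supplies $(q,\ell)$ in the configurations of block $b$, weighted by $x$. The program is
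\[
\begin{array}{rll}
\min & \sum_C o(C)\,x_C\\[1mm]
\text{s.t.} & \sum_{C\text{ of }w}x_C=1 & \text{for every window } w,\\[1mm]
& \sum_{b\le c}d_b(q,\ell)\le\sum_{b<c}a_b(q,\ell) & \text{for all } q\in Q,\ \ell\in\Lambda \text{ and blocks } c.
\end{array}
\]

\begin{lemma}
For the value $j$ of Lemma~\ref{lem:sep}, the optimum of the program is at most $\opt_M+\eps n$.
\end{lemma}
\begin{proof}
Use the pieces of the separated packing in the windows as fragments. The level of a piece is the load of its bin before it, and the first piece of each bin is opening. The demand of a continuing fragment equals the supply of the previous piece of its bin, which lies in an earlier block. Distinct demands correspond to distinct supplies.
\end{proof}

\subsection{The rounding step}

Fix an optimal solution $x$, and consider a choice of one configuration for every window. Let $O_b$ be the number of opening fragments in block $b$. Let $D_b(q,\theta)$ and $A_b(q,\theta)$ count its demands and supplies with state $q$ and level at most $\theta$. A bar denotes the expectation when every window draws its configuration independently according to $x$. Let $\Delta=2\eta HL$.

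\begin{lemma}\label{lem:dev}
In polynomial time we can choose the configurations so that $O_b$, $D_b(q,\theta)$ and $A_b(q,\theta)$ are within $\Delta$ of their expectations, for all $b$, $q$ and $\theta$.
\end{lemma}
\begin{proof}
Fix a block, and let $F(\theta)$ be one of its $2k+1$ counting functions, where $O_b$ counts objects of level $0$. Both $F$ and $\bar F$ are nondecreasing and at most $HL$. For $i=1,\ldots,1/\eta$, let $\theta_i$ be the smallest level with $\bar F(\theta_i)\ge i\eta HL$, if it exists. The \emph{test points} are the levels $\theta_i$, their predecessors in $\Lambda$, and the largest level. Every level $\theta$ satisfies $\theta^-\le\theta\le\theta^+$ and $\bar F(\theta^+)-\bar F(\theta^-)\le\eta HL$, where $\theta^+$ is a test point and $\theta^-$ is a test point or $-\infty$. By monotonicity, it suffices that $|F-\bar F|\le\eta HL$ at the test points.

Each value of $F$ is a sum of at most $H$ independent variables in $[0,L]$. By Chebyshev's inequality, a test fails with probability at most $1/(4\eta^2H)$. The block has at most $(2k+1)(2/\eta+1)\le9k/\eta$ tests, so all of them succeed with probability at least $\frac14$. Thus a good choice exists. A block has a constant number of windows, so we find such a choice by enumeration.
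\end{proof}

We now connect the chosen fragments. A demand $(q,\ell)$ may be matched to a supply $(q,\ell')$ of an earlier block if $\ell'\le\ell$. We compute a maximum matching.

\begin{lemma}
The number of unmatched demands is at most $2k\Delta$ times the number of blocks.
\end{lemma}
\begin{proof}
Fix a state $q$, which we omit from the notation, and a set $X$ of demands with this state. Let $\theta_b$ be the largest level of a demand of $X$ in block $b$ or later, and $-\infty$ if there is none. Then $|X|\le\sum_bD_b(\theta_b)$, and $X$ has $\sum_bA_b(\theta_{b+1})$ neighbors.

The sequence $\theta_b$ is nonincreasing. Hence, for every level $\ell$, the blocks with $\theta_b\ge\ell$ form a prefix $1,\ldots,c(\ell)$, which may be empty. The constraints of the program give
\[
\sum_b\bar D_b(\theta_b)=\sum_{\ell}\sum_{b\le c(\ell)}d_b(\ell)\le\sum_{\ell}\sum_{b<c(\ell)}a_b(\ell)=\sum_b\bar A_b(\theta_{b+1}).
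\]
By Lemma~\ref{lem:dev}, $|X|$ exceeds the number of its neighbors by at most $2\Delta$ per block. The claim follows from the deficiency form of Hall's theorem, applied to each state.
\end{proof}

For every matched pair, append the demanding fragment to the supplying fragment. This partitions the items into chains. By induction along a chain, its load at the end of a fragment is at most the level of that fragment's supply. Thus every chain is a bin. Every bin starts with an opening fragment or with an unmatched demand. The cost therefore exceeds the optimum of the program by at most $(2k+1)\Delta\cdot2n/(HL)\le12\eps n$, and it is at most $\opt_M+13\eps n$. Since $n\le M\cdot\opt_M$, replacing $\eps$ by $\eps/(13M)$ gives the following.

\begin{theorem}\label{thm:bounded}
For fixed $k$, $M$ and $\eps$, there is a deterministic polynomial time algorithm that packs any instance with $k$ states into at most $(1+\eps)\opt_M$ bins.
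\end{theorem}

\section{An APTAS for hereditary problems}

Let $I$ be a hereditary instance. We reduce it to an instance with a bounded number of items per bin. A mode $(q,q)$ is called a \emph{loop mode}. The states along a bin are nondecreasing. Hence at most $k-1$ items of a bin use other modes, and the items using a given loop mode are consecutive in the bin.

\subsection{The pre-processing step}

Let $\kappa=(1/\eps^2+1)^k$ and $\delta=\eps/(k\kappa)$. The \emph{weight} $w_i$ of item $i$ is its smallest size in a loop mode, and $\infty$ if it has no such mode. An item is \emph{small} if $w_i<\delta$.

Consider a small item with $w_i>0$. If it has mode $(q,q)$ and $s_i(q,q)/w_i\le1/\eps$, its \emph{rate} at $q$ is this ratio, rounded up to a multiple of $\eps$. Otherwise its rate at $q$ is undefined. Rounding increases the ratio by a factor of at most $1+\eps$. Items with the same vector of rates form a \emph{class}, and there are at most $\kappa$ classes.

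Scan the items of each class in order, and cut them into consecutive groups of total weight in $[\delta,2\delta)$, called \emph{chunks}. Items of weight zero, and a remainder of weight below $\delta$ in every class, are set aside. In the instance $I'$, the small items are removed and every chunk becomes one item, located at the position of its first member. A chunk of weight $w$ has mode $(q,q)$ whenever the rate of its class at $q$ is defined, and its size in this mode is $w$ times the rate. This size is at most $2\delta/\eps\le1$, and the smallest rate is $1$.

All sizes of loop modes in $I'$ are at least $\delta$. Thus a bin of $I'$ has at most $M=k+1/\delta$ items.

We will use the following fact. A set of small items, or of chunks, with total weight $V$ can be packed into at most $2V+k$ bins. To do this, use every item in its cheapest loop mode, and apply Next Fit separately for each state.

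\begin{lemma}\label{lem:forward}
We have $\opt(I')\le(1+18\eps)\opt(I)+k$.
\end{lemma}
\begin{proof}
Fix an optimal packing of $I$, with $m$ bins. For a bin $B$ and a state $q$, the \emph{slot} $S=(B,q)$ is the set of small items that use mode $(q,q)$ in $B$ and have a defined rate at $q$. Its \emph{span} is the interval from its first item to its last item, and its \emph{capacity} is its total size.

We assign chunks to slots fractionally. If the position of chunk $g$ is in the span of $S$, let
\[
y_{g,S}=\frac{w(g\cap S)}{(1+\eps)\,w(g)},
\]
where $w(\cdot)$ denotes total weight. Otherwise let $y_{g,S}=0$. If chunks are used in the mode of the slot, no capacity is exceeded. The rest of every chunk is assigned to an extra slot, called the \emph{discard slot}. Its total weight is at most $5\eps m$, because each bin contributes the following amounts.
\begin{itemize}
\item At most $k\delta\le\eps$ from small items that do not use loop modes.
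\item At most $\eps$ from small items that use a loop mode with an undefined rate.
\item At most $\eps$ from the division by $1+\eps$.
\item At most $2\delta k\kappa=2\eps$ from chunks that meet a slot but start before its span. There is at most one such chunk for each slot and class.
\end{itemize}

Consider all fractional assignments whose support is contained in that of $y$, which respect the capacities and discard weight at most $5\eps m$. This polytope has one equation for each chunk and at most $km+1$ further constraints, apart from nonnegativity. At a vertex, at most $km+1$ chunks are therefore split. We discard these chunks too. The discarded weight is now at most $5\eps m+2\delta(km+1)\le9\eps m$, and it fits into $18\eps m+k$ new bins.

In each original bin, remove the small items and insert the chunks assigned to its slots. The load does not increase. A chunk in slot $(B,q)$ is positioned between the first and last items that used mode $(q,q)$ in $B$, inclusively. Thus the states along the bin remain nondecreasing.
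\end{proof}

\subsection{The post-processing step}

We apply Theorem~\ref{thm:bounded} to $I'$, and then replace the chunks by their members.

\begin{lemma}
A packing of $I'$ with $m'$ bins can be converted in polynomial time into a packing of $I$ with at most $(1+4\eps)m'+k+1$ bins.
\end{lemma}
\begin{proof}
Consider the items of a bin that use mode $(q,q)$, and let $t$ be the position of the next item of the bin, if it exists. Discard every chunk in this mode whose last member comes after $t$. All these chunks start before $t$, so at most one chunk of each class is discarded. Do this for all bins and states.

Replace every remaining chunk by its members, in the same mode. Their total size is at most the size of the chunk. The items that use mode $(q,q)$ still precede all items with later modes in the bin, so the bin is feasible. The discarded items and those that were set aside have total weight at most $2\delta k\kappa m'+\kappa\delta\le2\eps m'+\frac12$. We pack them by Next Fit.
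\end{proof}

Combining the two lemmas with Theorem~\ref{thm:bounded}, and scaling $\eps$, we obtain our main result.

\begin{theorem}\label{thm:her}
For fixed $k$ and $\eps$, there is a deterministic polynomial time algorithm that packs any hereditary instance with $k$ states into at most $(1+\eps)\opt+O(k)$ bins.
\end{theorem}

\subsection{Applications}

Let $\lang$ be a set of words over a finite alphabet that contains all words of length one. In \emph{$\lang$-packing}, every item has a size and a label from the alphabet. A bin is feasible if its total size is at most $1$ and its labels, read in the input order, form a word of $\lang$.

\begin{corollary}\label{cor:lang}
If $\lang$ is closed under taking subsequences, then $\lang$-packing has an APTAS.
\end{corollary}
\begin{proof}
Every language over a finite alphabet that is closed under subsequences is regular \cite{Higman,Haines}. Hence there are finitely many distinct sets $R_u=\{v:uv\in\lang\}$ with $u\in\lang$. These are the states, and $R\preceq R'$ means $R\supseteq R'$. An item with label $a$ has the mode $(R_u,R_{ua})$ whenever $ua\in\lang$, with its given size. By closure, $R_{ua}\subseteq R_u\subseteq\lang$, so the instance is hereditary.

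Every word of $\lang$ has a valid sequence of modes, given by its prefixes. Conversely, consider a valid sequence of modes. We claim that each prefix $z$ of the word belongs to $\lang$, and that $R_z$ contains the current state. This holds for the empty prefix. If $R_z\supseteq R_u$ and $ua\in\lang$, then $za\in\lang$ and $R_{za}\supseteq R_{ua}$, which completes the induction.
\end{proof}

In bin packing with conflicts, the items are the vertices of a graph, and every bin must be an independent set.

\begin{corollary}
Bin packing with conflicts on threshold graphs has an APTAS.
\end{corollary}
\begin{proof}
A graph is a threshold graph if and only if its vertices can be ordered so that each one is adjacent either to all later vertices or to none of them \cite{CH}. Such an order is found greedily. A set is independent exactly when a vertex of the first kind can appear only as its last element. This condition is closed under subsequences.
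\end{proof}

Finally, suppose that every item has an ordinary size and a reduced size, where the latter is used if the item is last in its bin. This is a hereditary instance with states $1\prec2$, using mode $(1,1)$ for the ordinary size and $(1,2)$ for the reduced size. A strict capacity constraint is handled by scaling. If $W\ge2$ is a common denominator of the sizes, multiply them by $W/(W-1)$ and delete modes of size above $1$. The APTAS of \cite{BEL} is the case where all reduced sizes are zero.

\section{A quasi-polynomial time scheme for all finite state problems}

We now allow arbitrary modes. Small items can no longer be deleted individually, since they may be needed to change the state. Our algorithm is a dynamic program. We first show that some near-optimal packing has a short description in every dyadic interval. The transformations leading to this packing are used only in the analysis.

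\subsection{Creating slack}

A \emph{loop at $q$} is a chain of type $(q,q)$. Its \emph{span} is the interval from its first item to its last item. Deleting a loop of consecutive items from a chain leaves a chain.

\begin{lemma}\label{lem:loops}
Consider disjoint loops at $q$ of total load $V$, with all sizes at most $\frac14$. If every position lies in at most $\omega$ spans, then the loops can be packed into at most $\omega+4V$ bins, each of load at most $\frac12$.
\end{lemma}
\begin{proof}
Color the spans with $\omega$ colors so that spans of one color are disjoint. Concatenate the loops of each color, and cut the resulting chain by Next Fit with capacity $\frac12$. All its parts except the last have load above $\frac14$.
\end{proof}

We will \emph{mark} a few items in each bin, whose sizes are then treated exactly. For a bin, let $\alpha$ and $\beta$ be the total sizes of its marked and unmarked items. Let $M=k(2/\eps+1)$ and $\sigma=1/(4M)$.

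\begin{lemma}\label{lem:slack}
There is a packing with $m\le(1+5\eps)\opt+k$ bins, each having at most $M$ marked items and satisfying $\alpha+(1+\sigma)\beta\le1$.
\end{lemma}
\begin{proof}
In every bin of an optimal packing, mark the $M$ largest items, or all items if there are fewer. Bins with $\beta=0$ need no change. Any other bin can be divided into $M$ consecutive parts, each of load at least $\sigma\beta$. Indeed, if all marked sizes are at least $\sigma\beta$, put one marked item in each part. Otherwise, all unmarked sizes are below $\sigma\beta$, and we cut greedily, using $2M\sigma\beta\le\beta$.

Some state $q$ occurs more than $2/\eps$ times among the $M+1$ boundaries of these parts. The bin therefore contains $2/\eps$ loops at $q$ with disjoint spans, each of load at least $\sigma\beta$. At least $1/\eps$ of them have load at most $\eps$. Choose $1/\eps$ such loops, and number them from left to right.

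Let $m_q$ be the number of bins for which state $q$ was chosen. We select one loop from each of them in $1/\eps$ rounds. In round $j$, take the $\lceil\eps m_q\rceil$ remaining bins whose $j$th loops end first (or all remaining bins, if there are fewer), and select these loops. A loop selected in a later round starts after all loops selected in round $j$ have ended. Thus every position lies in at most $\lceil\eps m_q\rceil$ selected spans.

Delete the selected loops. Each affected bin loses load at least $\sigma\beta$, and its unmarked load does not increase, so it satisfies the inequality. By Lemma~\ref{lem:loops}, the deleted loops fit into at most $\sum_q(5\eps m_q+1)$ new bins of load at most $\frac12$. We leave all items of the new bins unmarked.
\end{proof}

\subsection{Reducing the number of scales}

We use the following form of linear grouping, with a parameter $0<\gamma<1$. Consider $r$ pieces of the same type in an interval $J$. Each has a \emph{value} in $[0,1]$, which is an upper bound on its load. If $r<2/\gamma$, nothing is done. Otherwise, sort the pieces by nonincreasing value, and divide them into groups of $g=\lfloor\gamma r\rfloor$ pieces, where the last group may be smaller.
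\begin{itemize}
\item The first $g$ pieces are moved to new bins and receive the value $1$.
\item For $i>g$, piece $i$ replaces piece $i-g$ in its bin, and receives the largest value of its own group.
\item The bins that held the last $g$ pieces receive no replacement. Each is cut into its part before $J$ and its part after $J$.
\end{itemize}
All bins remain chains, since the pieces have the same type. The operation adds at most $2\gamma r$ bins and leaves at most $2/\gamma+1$ distinct values. A replacing piece never has a larger value than the piece it replaced.

The unmarked loads of different bins may have very different magnitudes. The next lemma limits the number of these magnitudes. An unmarked item will be given a \emph{scale} $u\in[0,1]$, which is at least its size. Its \emph{nominal size} is the maximum of its size and $\eps\sigma u/(2n)$. Let $\hat\beta$ be the total nominal size of the unmarked items of a bin, and let $M'=2kM$.

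\begin{lemma}\label{lem:scales}
There is a packing with $m'\le(1+7\eps)m$ bins, each having at most $M'$ marked items and satisfying $\alpha+(1+\sigma/4)\hat\beta\le1$. It uses $\poly(k/\eps)$ distinct scales, each of which is $1$ or a sum of input sizes.
\end{lemma}
\begin{proof}
Start with the packing of Lemma~\ref{lem:slack}, and note that $(1+\sigma/4)(1+\sigma/2)\le1+\sigma$. In a bin with $\beta\ge\eps$, use scale $1$. Then $\hat\beta\le(1+\sigma/2)\beta$, which suffices. Scale $1$ also suffices for every new bin of load at most $\frac12$ created below. Call the bins with $\beta<\eps$ \emph{light}. If $m<k/\eps$, every light bin uses its own $\beta$ as a scale, and we are done.

Otherwise, let $\omega=\lfloor\eps m/k\rfloor$. Partition the sequence into $T\le2kM/\eps+1$ intervals, called \emph{cells}, each containing at most $\omega$ marked items. Consider a light bin and the cells that contain its marked items. Inside these cells, its unmarked items form at most $2M$ maximal runs, where a run is confined to one cell.

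We shorten each run as follows. Delete the loop from its first state to the last occurrence of that state, if this loop is nonempty. Keep the next item, and repeat from the state where this item ends. At most $k-1$ items of the run are kept, and we mark them. The bin now has at most $M'$ marked items, and still satisfies the inequality of Lemma~\ref{lem:slack}.

The deleted loops have total load at most $\eps m$. Every position lies in at most $\omega$ of their spans, since only bins with an originally marked item in its cell contribute, each with at most one loop. Applying Lemma~\ref{lem:loops} to each state uses at most $k\omega+4\eps m\le5\eps m$ new bins.

All remaining unmarked items of light bins now belong to pieces, in cells, that have no marked item. Apply grouping to these pieces, separately for each cell and type, with their loads as values and $\gamma=\eps/T$. A cell has at most $m$ such pieces, so at most $2\eps m$ bins are added. The scale of an item is the resulting value of its piece. There are at most $k^2T(2/\gamma+1)$ such values. A piece of value $u$ has nominal load at most $(1+\sigma/2)u$. In an old bin, $u$ is at most the load of the piece that previously occupied this place. The required inequality follows.
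\end{proof}

\subsection{The dynamic program}

Let $\lambda=\lceil\log_2n\rceil$, and consider the dyadic intervals of the sequence, of heights $0,\ldots,\lambda$. Let $\Gamma$ consist of $0$ and the positive numbers with at most $\tau$ significant binary digits. Rounding up to $\Gamma$ increases a number by a factor of at most $1+\rho$, where $\rho=2^{1-\tau}$. We choose $\tau$ such that $(1+\rho)^{\lambda+1}\le1+\sigma/4$ and $2^\tau=O((\lambda+1)/\sigma)$.

Starting from the packing of Lemma~\ref{lem:scales}, we assign values to pieces by increasing height. A piece is \emph{marked} if it contains a marked item. At height $0$, the value of a marked item is its size, and the value of an unmarked item is its nominal size rounded up to $\Gamma$.

A piece at height $h>0$ consists of one or two pieces at height $h-1$. Its value is the sum of their values, rounded up to $\Gamma$ if the piece is unmarked. We then apply grouping to the marked pieces of every interval at height $h$, separately for each type and each number of marked items. Here we use $\gamma=\eps/(2M'(\lambda+1))$.

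The \emph{profile} of an interval is the multiset of triples $(p,q,v)$ giving the types and values of its pieces after this step. Later steps do not break these pieces.

\begin{lemma}\label{lem:profiles}
The final packing is feasible and has at most $(1+\eps)m'$ bins. Every profile has at most $K=\poly(k,1/\eps,\log n)$ distinct triples. All values belong to a set $\mathcal V\subseteq[0,1]$ that can be listed from the input in time $N^{\poly(k,1/\eps,\log n)}$.
\end{lemma}
\begin{proof}
After height $h$, the pieces of that height in any bin satisfy
\[
\sum_{\text{marked pieces}}v\;+\;(1+\rho)^{\lambda-h}\sum_{\text{unmarked pieces}}v\;\le\;1 .
\]
For $h=0$ this follows from Lemma~\ref{lem:scales}. It is preserved when pieces are combined, and also by grouping. Thus all values are at most $1$, and the final packing is feasible. Every height has at most $M'm'$ marked pieces, so grouping adds at most $2\gamma M'm'(\lambda+1)=\eps m'$ bins in total.

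Grouping preserves the bound of $M'$ marked items per bin. Hence the marked pieces of an interval have at most $k^2M'(2/\gamma+1)$ distinct triples. Consider an unmarked piece, and let $u$ be the largest scale of its items. Its value lies in $\Gamma\cap[\eps\sigma u/(2n),\,2nu]$. For each scale, this set has $O(2^\tau\log(n/(\eps\sigma)))$ elements. This proves the bound on $K$.

Let $s$ be the smallest positive input size, or $1$ if there is none. Every positive scale is at least $s$. Thus unmarked values belong to $\Gamma'=\{0\}\cup(\Gamma\cap[\eps\sigma s/(2n),1])$, which has $\poly(N,k,1/\eps)$ elements. By induction, the value of a piece at height $h$ with $t\ge1$ marked items is a sum of at most $t(h+1)$ terms, each an input size or an element of $\Gamma'$. Grouping preserves this property, because it exchanges only pieces with the same $t$. We let $\mathcal V$ consist of all sums of at most $M'(\lambda+1)$ such terms that do not exceed $1$.
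\end{proof}

The algorithm considers all multisets of at most $n$ triples with values in $\mathcal V$ and at most $K$ distinct triples. For every dyadic interval it decides which of them are \emph{admissible}. For an empty interval, only the empty multiset is admissible. For a single item $i$, the admissible multisets are the singletons $\{(p,q,v)\}$ with $v\ge s_i(p,q)$.

For a longer interval, a multiset is admissible if it can be obtained from admissible multisets of its two halves in two steps. First, some disjoint pairs, consisting of $(p,q,v)$ from the left half and $(q,q',v')$ from the right half, are replaced by $(p,q',v+v')$. Then some values are increased. Such a transition is described by $O(K^3)$ multiplicities, so all transitions can be enumerated in time $n^{O(K^3)}$.

By induction, an admissible multiset yields a partition of its interval into chains of the given types, with loads at most the given values. Conversely, all profiles of Lemma~\ref{lem:profiles} are admissible. The algorithm returns the packing of a smallest admissible multiset of the entire sequence. Its cost is at most $(1+\eps)(1+7\eps)((1+5\eps)\opt+k)$. Scaling $\eps$ proves the following.

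\begin{theorem}\label{thm:general}
Any instance with $k$ states can be packed into at most $(1+\eps)\opt+2k$ bins in deterministic time $N^{\poly(k,1/\eps,\log n)}$.
\end{theorem}

In particular, the theorem applies to $\lang$-packing for every regular language $\lang$ that is closed under taking contiguous subwords, such as the alternating words. For this, use the states of an automaton for $\lang$ that lie on accepting paths. It also covers setup times between consecutive items of a bin that belong to different families, where the state is the family of the last item.

\section{Lower bounds on the approximability}

We first show that the schemes cannot be made fully polynomial. Consider the problem in which certain items, called \emph{closing} items, must be last in their bins. This is a hereditary problem with two states, and it is equivalent to bin packing with conflicts on threshold graphs.

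\begin{theorem}\label{thm:noafptas}
Unless P $=$ NP, this problem has no AFPTAS, and no polynomial time algorithm of cost $\opt+O(\opt^{1-c})$ for any constant $c>0$.
\end{theorem}
\begin{proof}
We reduce from numerical three dimensional matching, which is NP-complete \cite{GJ}. We are given multisets $A,B,C$, each of $m$ positive integers smaller than $T$, with total sum $mT$. The question is whether they can be partitioned into triples of sum $T$, each having one number from every multiset.

Let $G$ be a positive integer, let $U=11GT$, and let the bin capacity be $W=3U+2T$. The sequence consists of copies numbered $G,G-1,\ldots,1$, in this order. Copy $g$ has the following items, in the order listed.
\begin{itemize}
\item A $B$-item of size $U+gT+b$ for every $b\in B$.
\item A $C$-item of size $U+(g+1)T+c$ for every $c\in C$.
\item A closing item of size $U-2gT+a$ for every $a\in A$.
\end{itemize}
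If the matching exists, every copy fits into $m$ bins, and $\opt=mG$.

All sizes exceed $W/4$, so a bin has at most three items. A closing item of copy $g$ can be preceded only by items of copies numbered at least $g$. It therefore does not fit with two $C$-items. With a $B$-item of copy $g'$ and a $C$-item of copy $g''$, the load is
\[
W+(g'+g''-2g)T+(a+b+c-T).
\]
This is at most $W$ only if $g'=g''=g$ and $a+b+c\le T$.

Consider a packing with $mG+e$ bins. The $e$ bins without a closing item hold at most $3e$ items. Among the other bins, at most $3e$ have no $C$-item, and at most $3e$ have fewer than three items. So all but $6e$ of them have one item of each kind. If $6e<G$, this holds for all closing items of some copy. That copy is partitioned into triples with $a+b+c\le T$, and the total sum forces equality. Thus, if there is no matching, then $\opt\ge mG+G/6$.

For any constants $D$ and $c>0$, a polynomially large $G$ satisfies $D(mG)^{1-c}<G/6$. An algorithm with additive error $D\cdot\opt^{1-c}$ would then decide the matching problem. For an AFPTAS with additive term $f(\eps)$, choose $\eps=1/(13m)$ and $G>13f(\eps)$. Its error on an instance with a matching is below $2G/13<G/6$.
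\end{proof}

The LIB constraint is preserved under deletions, but it compares sizes rather than labels from a finite set. First Fit has ratio at most $\frac{13}{6}$ for it \cite{DTY}. We show that Corollary~\ref{cor:lang} does not extend to this constraint. The proof adapts the use of mutually incompatible copies of Partition, which gives the same bound for complete multipartite conflict graphs \cite{DS}.

\begin{theorem}\label{thm:lib}
Unless P $=$ NP, no polynomial time algorithm for offline bin packing with LIB constraints has an asymptotic approximation ratio below $\frac32$.
\end{theorem}
\begin{proof}
Take an instance of Partition \cite{GJ}, consisting of $h\ge2$ positive integers with sum $2S$. For $g=1,\ldots,G$, let $n_g=h+G-g$. Copy $g$ has $2n_g$ numbers, namely the given integers and $2n_g-h$ zeros. A number $z$ becomes an item of size
\[
\frac1{n_g}+\zeta\Bigl(z-\frac S{n_g}\Bigr),\qquad\text{where }\zeta=\frac1{8S(h+G)^2}.
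\]
The copies appear in the order $1,\ldots,G$, and each is sorted by nonincreasing size.

Every size in copy $g$ is within $1/(4(h+G)^2)$ of $1/n_g$. Thus all items of a later copy are strictly larger than all items of an earlier copy, and no bin contains items of two copies. Within a copy, the LIB constraint always holds.

A copy has total size $2$. A subset of $j$ items whose numbers sum to $Z$ has size $j/n_g+\zeta(Z-jS/n_g)$. The second term has absolute value below $1/n_g$, so the size is $1$ exactly when $j=n_g$ and $Z=S$. Any solution of Partition can be padded with zeros to $n_g$ numbers. Hence $\opt=2G$ if a partition exists, and $\opt\ge3G$ otherwise. Choosing $G$ large enough to absorb the additive term completes the proof.
\end{proof}

\end{document}
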